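# Densities, convergence rates and a local law for random Toeplitz and Hankel band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved weak convergence of the spectral distributions of random Toeplitz and Hankel matrices whose bandwidth is proportional to their size. We prove that all these limits are absolutely continuous. For full Hankel matrices the density is at most $\sqrt{\pi/2}$, which answers a question left open by Bryc–Dembo–Jiang and Sen–Virág. The densities are Lipschitz up to a logarithmic factor, away from the origin in the Hankel case. Under the hypotheses of Liu and Wang we obtain a power rate of convergence of the distribution functions. For full Gaussian matrices we obtain the optimal rate and a local law down to scale $1/N$, both up to logarithms.

## 1. Introduction

Let $1\le n<N$ and
$$T_N=N^{-1/2}\big(a_{p-q}\mathbf 1_{|p-q|\le n}\big)_{p,q=1}^N .$$
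Assume that $\mathbb Ea_k=0$, $\mathbb E|a_k|^2=1$ and $\sup_k\mathbb E|a_k|^p<\infty$ for every $p$. We consider two cases, which contain the three models of [LW].

* **(T)** The variables $(a_k)_{k\ge0}$ are independent, $a_{-k}=\overline{a_k}$, and $X_N=T_N$.
* **(H)** The variables $(a_k)_{k\in\mathbb Z}$ are real and independent, and $X_N=JT_N$, where $J$ reverses the order of the coordinates.

Let $\mu_N$ be the empirical eigenvalue distribution of $X_N$, and let $\Phi_N$ be its distribution function.

### Previous results

Liu and Wang [LW] proved that if $n/N\to b\in(0,1]$, then almost surely $\mu_N$ converges weakly to a universal law $\nu_b=\nu_b^T$ or $\nu_b^H$. These are their laws $\gamma_T(b)$ and $\gamma_H(b)$, dilated by $\sqrt{b(2-b)}$. Basak and Bose [BB] and, for Toeplitz matrices, Kargin [K] obtained weak convergence under weaker moment assumptions. Full matrices had been treated by Bryc, Dembo and Jiang [BDJ] and, in the Toeplitz case, by Hammond and Miller [HM].

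Bryc, Dembo and Jiang conjectured that $\nu_1^T$ and $\nu_1^H$ have densities, and that the Toeplitz density is smooth. Sen and Virág [SV] proved that $\nu_1^T$ has a density bounded by $8$. They left open both further regularity and the absolute continuity of $\nu_1^H$. The latter is still listed as open by Bose and Vishwakarma [BV] in May 2026. For these ensembles I know of no earlier proof of continuity of the density, of a rate in Kolmogorov distance, or of a local law.

### New results

**Theorem 1 (densities).** Let $0<b\le1$.

(a) The law $\nu_b^T$ has a bounded density $\rho$, and
$$|\rho(x)-\rho(y)|\le C|x-y|\log^4\frac1{|x-y|}\qquad(0<|x-y|\le\tfrac12).\tag{1.1}$$

(b) The law $\nu_b^H$ is absolutely continuous. For every $x_0>0$, its density is bounded and satisfies (1.1) on $\{|x|\ge x_0\}$.

(c) For $b=1$ the densities satisfy, on all of $\mathbb R$,
$$\rho^H(x)\le\sqrt{\pi/2},\qquad ce^{-Cx^2}\le\rho^T(x)\le1/\sqrt\pi .$$

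Let $\Phi$ be the distribution function of $\nu_b$. Put $\Omega=\mathbb R$ in case (T), and also in case (H) when $b=1$. In case (H) with $b<1$, put $\Omega=\{|x|\ge x_0\}$ for an arbitrary fixed $x_0>0$.

**Theorem 2 (rates).** Fix $b_0,\varepsilon,D>0$. If $b\in[b_0,1]$ and $|n-bN|\le1$, then
$$\sup_{\Omega}|\mathbb E\Phi_N-\Phi|\le CN^{-1/3+\varepsilon},\qquad \mathbb P\Big(\sup_\Omega|\Phi_N-\Phi|>CN^{-1/4+\varepsilon}\Big)\le CN^{-D}.$$
The constant depends only on $b_0,x_0,\varepsilon,D$ and the moment bounds. In particular, the rate $O(N^{-1/4+\varepsilon})$ holds almost surely.

Here $b$ may depend on $N$, so the theorem applies to every proportional bandwidth.

**Theorem 3 (local law).** Let $n=N-1$. Let the entries be standard real Gaussians; in case (T) we also allow $(a_k)_{k\geq1}$ to be standard complex Gaussians. For every $D$, with probability at least $1-CN^{-D}$, all intervals $I$ satisfy
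$$\big|N\mu_N(I)-N\nu_1(I)\big|\le C\log^4N\,\Big(1+\sqrt{N\min(|I|,1)}\Big).\tag{1.2}$$
In particular $\|\Phi_N-\Phi\|_\infty\le CN^{-1/2}\log^4N$ on this event. The exponent is optimal: $\mathbb P(\|\Phi_N-\Phi\|_\infty\le\kappa N^{-1/2})\le C\kappa$ for all $\kappa>0$.

We do not prove that the densities are infinitely differentiable, or that the Hankel density is bounded near $0$ when $b<1$. The exponents in Theorem 2 are not claimed to be optimal.

### Method

As in [SV], we write a Toeplitz matrix as a compression of a diagonal matrix. We show that its eigenvalue counting function is almost additive over windows of $\ell$ consecutive frequencies, with a polylogarithmic error per window. The limit law is therefore within about $1/\ell$ of a law that is smooth on scale $\ell^{-1/2}$, and this forces (1.1).

The low-rank estimates in Section 2 are of a kind familiar in numerical analysis [MRT, KZWRD]; we prove what we need. The density bounds use Wegner's averaging idea [W]. In the Hankel case, complex symmetry replaces the monotonicity on which that idea usually relies.

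Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2. Deterministic decoupling

The *spectral values* of a square matrix are its eigenvalues in case (T), where the matrix will be Hermitian, and its singular values in case (H). Let $\mathcal N(A,x)$ be the number of spectral values of $A$ that are at most $x$.

Write $A\in\mathcal R(r,\delta)$ if $A$ is the sum of a matrix of rank at most $r$ and a matrix of norm at most $\delta$. Equivalently, at most $r$ singular values of $A$ exceed $\delta$.

**Lemma 4.** Let $U,V$ have orthonormal columns, and suppose $VV^*-UU^*\in\mathcal R(r,\delta)$ with $\delta<1$. Then for all $x\in\mathbb R$,
$$\mathcal N(V^*YV,x)\le\mathcal N(U^*YU,x+4\delta\|Y\|)+3r .$$
This holds for singular values with any $Y$, and for eigenvalues with Hermitian $Y$.

*Proof.* Put $P=VV^*$ and $Q=UU^*$. Then
$$PYP-QYQ=(P-Q)YP+QY(P-Q)\in\mathcal R(2r,2\delta\|Y\|).$$
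Let $x\ge0$. By Weyl's inequality, the number of singular values of $U^*YU$ above $x+2\delta\|Y\|$ is at most $2r$ plus the number of singular values of $V^*YV$ above $x$. Also $\operatorname{rank}P-\operatorname{rank}Q\le r$, because $P-Q$ is the identity on $\operatorname{ran}P\cap\ker Q$.

This proves the singular value statement, with $2\delta$ in place of $4\delta$; the case $x<0$ is trivial. For eigenvalues, apply it to the positive semidefinite matrix $Y+\|Y\|\,\mathrm{Id}$. ∎

### Two families of projections

Put $M=2N$. Fix $\phi\in\mathbb R$ and let $\theta_j=\phi+\pi j/N$ for $1\le j\le M$. Index the coordinates of $\mathbb C^N$ by $p=-\frac{N-1}2,\dots,\frac{N-1}2$, and define
$$V_{jp}=M^{-1/2}e^{-ip\theta_j},\qquad d(\theta)=N^{-1/2}\sum_{|k|\le n}a_ke^{-ik\theta}.$$
Since $\sum_je^{ik\theta_j}=0$ for $0<|k|<M$, we have $V^*V=\mathrm{Id}$ and
$$T_N=V^*\operatorname{diag}(d(\theta_j))V,\qquad (VV^*)_{jk}=\frac{\sin(\pi(j-k)/2)}{M\sin(\pi(j-k)/M)}.\tag{2.1}$$
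The diagonal entries of $VV^*$ equal $1/2$. The first identity remains true if multiples of $e^{\pm iN\theta}$ are added to $d$.

Let $\Gamma$ be the orthogonal projection on $\ell^2(\mathbb Z)$ with Fourier multiplier $\mathbf 1_{[-\pi/2,\pi/2]}$. Its entries are
$$\Gamma_{jk}=\frac{\sin(\pi(j-k)/2)}{\pi(j-k)},\qquad\Gamma_{jj}=\tfrac12 .$$
Let $\Gamma_\ell$ be its compression to $\{1,\dots,\ell\}$. Conjugation by $\operatorname{diag}((-1)^j)$ sends $\Gamma_\ell$ to $\mathrm{Id}-\Gamma_\ell$, so the spectrum of $\Gamma_\ell$ is symmetric about $1/2$.

Fix a **real** matrix $U_\ell$ whose columns are orthonormal eigenvectors for the $\lceil\ell/2\rceil$ largest eigenvalues of $\Gamma_\ell$. These eigenvalues are at least $1/2$, and the others are at most $1/2$. For $y\in\mathbb C^\ell$, define the *window matrix*
$$A(y)=U_\ell^{\mathsf T}\operatorname{diag}(y)\,U_\ell .$$
It is linear in $y$, and it satisfies $\|A(y)\|\le\|y\|_\infty$ and $A(\mathbf 1)=\mathrm{Id}$.

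**Lemma 5.** Let $M\ge2$, and let $\Pi$ be either $U_MU_M^{\mathsf T}$ or, if $M=2N$, the projection $VV^*$. Partition $\{1,\dots,M\}$ into $m$ intervals of lengths $\ell_1,\dots,\ell_m$. For $0<\delta\le1/M$,
$$\Pi-\bigoplus_iU_{\ell_i}U_{\ell_i}^{\mathsf T}\in\mathcal R\big(Cm\log M\log(1/\delta),\,\delta\big),$$
where $C$ is absolute.

*Proof.* Call a matrix *negligible* if it lies in $\mathcal R(C\log M\log(1/\delta),\delta)$ for all $\delta\le1/M$, with $C$ absolute. It suffices to write the difference as a sum of $O(m)$ negligible matrices. Indeed, replacing $\delta$ by $\delta/(CM)$ changes $\log(1/\delta)$ by a bounded factor.

*Step 1: the Hilbert matrix $(1/(p+q))_{1\le p\le M,\,q\ge0}$ is negligible.* For $2^s\le p<2^{s+1}$, put $p_s=\frac32\,2^s$ and expand
$$\frac1{p+q}=\sum_{i\ge0}\frac{(p_s-p)^i}{(p_s+q)^{i+1}}.$$
The first $R$ terms give a matrix of rank at most $R$ on these rows, with entrywise error at most $3^{-R}/(p+q)$. Taking all $s$ together gives rank $O(R\log M)$ and Hilbert–Schmidt error at most $3^{-R}\sqrt{2M}$. Choose $R=\lceil C\log(1/\delta)\rceil$.

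*Step 2: off-diagonal blocks.* The factor $\sin(\pi(j-k)/2)$ is a sum of two products of a bounded function of $j$ and a bounded function of $k$. Entrywise multiplication by it therefore preserves negligibility. By Step 1, $\mathbf 1_B\Gamma\mathbf 1_{\mathbb Z\setminus B}$ is negligible for every interval $B$ with $|B|\le M$. Hence $\Gamma_M-\bigoplus_i\Gamma_{\ell_i}$ is a sum of $m$ negligible matrices.

*Step 3: rounding to a projection.* Let $B=\{1,\dots,\ell\}$ with $\ell\le M$. Then $\Gamma_\ell-\Gamma_\ell^2=\mathbf 1_B\Gamma\mathbf 1_{\mathbb Z\setminus B}\Gamma\mathbf 1_B$ is negligible. The singular values of $\Gamma_\ell-U_\ell U_\ell^{\mathsf T}$ are $\min(\lambda,1-\lambda)\le2\lambda(1-\lambda)$, where $\lambda$ runs over the eigenvalues of $\Gamma_\ell$. So this matrix is negligible too.

*Step 4: $VV^*-\Gamma_M$ is negligible.* Write
$$\frac\pi{\sin\pi z}=\frac1z-\frac1{z-1}-\frac1{z+1}+h(z),$$
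where $h$ is analytic in $|z|<2$, and substitute $z=(j-k)/M$ in (2.1). The first term gives $\Gamma_M$. The next two give Hilbert matrices, up to reflection, transposition and the sine factor. The Taylor polynomial of $h$ of degree $R$ has error $O((2/3)^R)$ on $[-1,1]$. Finally, a polynomial of degree $R$ in $j-k$ defines a matrix of rank at most $R+1$.

Steps 2–4 give the required decomposition. ∎

Lemmas 4 and 5 immediately give our main tool.

**Proposition 6.** Let $y\in\mathbb C^M$, with $y$ real in case (T). Let $Y=A(y)$ or $Y=V^*\operatorname{diag}(y)V$. Partition $\{1,\dots,M\}$ into intervals $B_1,\dots,B_m$. For $0<\delta\le1/M$, put $\eta=\delta\|y\|_\infty$ and $r=Cm\log M\log(1/\delta)$. Then for all $x$,
$$\sum_i\mathcal N(A(y|_{B_i}),x-\eta)-r\le\mathcal N(Y,x)\le\sum_i\mathcal N(A(y|_{B_i}),x+\eta)+r .$$

### From singular values to Hankel eigenvalues

In case (H), let $\Phi_N^{\rm s}$ be the empirical distribution function of the $2N$ numbers $\pm s_i(T_N)$, where $s_i$ denotes the singular values. It is the average of the eigenvalue distribution functions of $X_N$ and $-X_N$.

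The *symmetric grid* is $\theta_j=\pi(j-N-\frac12)/N$. It satisfies $\theta_{M+1-j}=-\theta_j$.

**Lemma 7.** In case (H), suppose that $T_N=V^*\operatorname{diag}(y)V$ on the symmetric grid and that $y_{M+1-j}=\overline{y_j}$. This holds in particular for $y_j=d(\theta_j)$. With $\eta,r$ as in Proposition 6 for $m=2$,
$$\Phi_N^{\rm s}(x-\eta)-r/N\le\Phi_N(x)\le\Phi_N^{\rm s}(x+\eta)+r/N .$$

*Proof.* Let $\tilde J$ reverse the coordinates of $\mathbb C^M$. Then $VJ=\tilde JV$, so $X_N=V^*YV$ for the Hermitian matrix $Y=\tilde J\operatorname{diag}(y)$. The matrix $\Sigma=\operatorname{diag}(\operatorname{sign}\theta_j)$ anticommutes with $Y$. Hence $-X_N=(\Sigma V)^*Y(\Sigma V)$.

Lemma 5, applied to the two halves of $\{1,\dots,M\}$, shows that $VV^*-\Sigma VV^*\Sigma$ is negligible. The eigenvalue version of Lemma 4 therefore compares the distribution functions of $X_N$ and $-X_N$ in both directions, with shift $\eta$ and error $r/N$. The claim follows by averaging and monotonicity. ∎

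## 3. Construction and regularity of the limit

In this section and the next we construct a law $\nu$ and prove Theorem 1 for it. Section 5 proves Theorem 2 for this $\nu$, which identifies it with $\nu_b$. Constants are uniform for $b\in[b_0,1]$.

Let $(Z_j)_{j\in\mathbb Z}$ be a centered stationary Gaussian sequence, real in case (T) and circularly symmetric complex in case (H), with
$$\mathbb EZ_j\overline{Z_k}=\int_{-b}^be^{-i\pi(j-k)t}\,dt .$$
For $b=1$ the $Z_j$ are independent and $\mathbb E|Z_j|^2=2$.

From now on $\ell\in\{2,4,8,\dots\}$. Define
$$A_\ell=A(Z_1,\dots,Z_\ell),\qquad F_\ell(x)=\frac2\ell\,\mathbb E\,\mathcal N(A_\ell,x).$$
Each $F_\ell$ is a distribution function. Its second moment is at most $4$, because $\|A_\ell\|_{HS}^2\le\sum_{j\le\ell}|Z_j|^2$. Put $G_\ell=F_\ell$ in case (T), and $G_\ell(u)=F_\ell(e^u)$ in case (H).

**Lemma 8.**

(i) The vector $(Z_1,\dots,Z_\ell)$ has the law of $Z'+\xi\mathbf 1$, where $\xi$ is a centered Gaussian variable independent of $Z'$ and $\mathbb E|\xi|^2=2b/(5\ell)$. It is real in case (T) and circularly symmetric in case (H).

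(ii) For $1\le k<\ell$, we have $G_\ell\in C^k$ and $\|G_\ell^{(k)}\|_\infty\le(Ck\ell)^{k/2}$.

*Proof.* (i) We must show that the covariance matrix dominates $\frac{2b}{5\ell}\mathbf 1\mathbf 1^{\mathsf T}$. Equivalently, every $p(t)=\sum_{j=1}^\ell v_je^{i\pi jt}$ must satisfy
$$\int_{-b}^b|p(t)|^2dt\ge\frac{2b}{5\ell}|p(0)|^2.\tag{3.1}$$
The even part of $|p|^2$ is a polynomial of degree at most $\ell-1$ in $\cos\pi t$. It therefore equals $R(u)$, where $u=\sin(\pi t/2)/\sin(\pi b/2)$ and $R$ is a polynomial of degree at most $2\ell-2$, nonnegative on $[-1,1]$.

Put $g(\alpha)=R(\cos\alpha)\sin^2\alpha$. Since $0\le du/dt\le\pi/(2b)$ on $[-b,b]$,
$$\int_{-b}^b|p|^2\ge\frac{2b}\pi\int_{-1}^1R(u)\,du\ge\frac{2b}\pi\int_0^\pi g=2b\,\hat g(0).$$
The function $g$ is a nonnegative trigonometric polynomial of degree at most $2\ell$. Its Fourier coefficients are bounded in modulus by $\hat g(0)$. Thus $|p(0)|^2=g(\pi/2)\le(4\ell+1)\hat g(0)$, which proves (3.1).

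(ii) We claim that the characteristic function $\chi_\ell$ of $G_\ell$ satisfies
$$|\chi_\ell(t)|\le(1+ct^2/\ell^2)^{-\ell/2}.\tag{3.2}$$
By (i), $A_\ell$ has the law of $A(Z')+\xi\,\mathrm{Id}$. In case (T) this gives $|\chi_\ell(t)|\le e^{-bt^2/(5\ell)}$, and (3.2) follows.

In case (H), the same representation shows that $A_\ell$ is almost surely invertible, so $G_\ell$ is a distribution function. The matrix $A_\ell$ is a linear function of a standard complex Gaussian vector $w\in\mathbb C^\ell$. The norm $|w|$ is independent of $w/|w|$, and $|w|^2$ has the gamma distribution of shape $\ell$. The product formula for Euler's gamma function gives
$$|\chi_\ell(t)|\le\big|\mathbb E|w|^{it}\big|=\prod_{j\ge0}\Big(1+\frac{t^2}{4(\ell+j)^2}\Big)^{-1/2}.$$
Keeping the first $\ell$ factors gives (3.2).

For $x\geq0$, the function $(1+x/s)^s$ is nondecreasing in $s$. So for $k+1\le\ell$, Fourier inversion gives
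$$\|G_\ell^{(k)}\|_\infty\le\frac1{2\pi}\int|t|^{k-1}\Big(1+\frac{ct^2}{\ell(k+1)}\Big)^{-(k+1)/2}dt\le\frac12\Big(\frac{\ell(k+1)}c\Big)^{k/2}.\qquad∎$$

### Comparing consecutive scales

Fix $K\ge2$. Apply Proposition 6 to $A_{2\ell}$, with two blocks of length $\ell$ and $\delta=(2\ell)^{-K-1}$. By Chebyshev's inequality, $\mathbb P(\max_{j\le2\ell}|Z_j|>2\ell)\le1/\ell$. Taking expectations and using stationarity gives
$$F_\ell(x-\ell^{-K})-\frac{CK\log^2\ell}\ell\le F_{2\ell}(x)\le F_\ell(x+\ell^{-K})+\frac{CK\log^2\ell}\ell .\tag{3.3}$$

By Lemma 8, $F_\ell'\le C\sqrt\ell$ in case (T), and $F_\ell'(x)\le C\sqrt\ell/x$ for $x>0$ in case (H). With $K=3$ we obtain
$$|F_{2\ell}(x)-F_\ell(x)|\le C\ell^{-1}\log^2\ell\tag{3.4}$$
for all $x$ in case (T), and for $x\ge1/\ell$ in case (H).

These errors are summable over powers of two, and the $F_\ell$ are tight. So $F_\ell$ converges weakly to a distribution function $F$. Let $\nu$ be the law with distribution function $F$ in case (T), and its symmetrization in case (H).

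### Proof of Theorem 1(a) and (b)

**Regularity.** Let $\ell\ge16$ and put
$$f_\ell=G_{2\ell}-G_\ell,\qquad k=\lceil\log\ell\rceil,\qquad h=c_1\sqrt{k/\ell},$$
where $c_1\in(0,1)$ is a small constant. Fix $u\in\mathbb R$; in case (H) assume $u\ge1-\log\ell$.

Let $p$ be the Taylor polynomial of $f_\ell$ at $u$ of degree $k-1$. If $c_1$ is small enough, Lemma 8 gives, on $[u-h,u+h]$,
$$|f_\ell-p|\le2(2Ck\ell)^{k/2}h^k/k!\le2e^{-k}\le2/\ell .$$
By (3.4), $|p|\le C\ell^{-1}\log^2\ell$ on this interval.

The trigonometric polynomial $\tau(\alpha)=p(u+h\sin\alpha)$ has degree less than $k$, and $\tau^{(j)}(0)=h^jf_\ell^{(j)}(u)$ for $j=1,2$. Bernstein's inequality $\|\tau^{(j)}\|_\infty\le k^j\|\tau\|_\infty$ yields
$$|f_\ell'(u)|\le C\ell^{-1/2}\log^{5/2}\ell,\qquad|f_\ell''(u)|\le C\log^3\ell .\tag{3.5}$$

Work on $\mathbb R$ in case (T), and on a fixed half-line $[u_0,\infty)$ in case (H). Choose $\ell_0\ge16$ so that (3.5) holds there for all $\ell\ge\ell_0$. Then $G=G_{\ell_0}+\sum_{\ell\ge\ell_0}f_\ell$ is $C^1$ with bounded derivative. For $t=|u-v|\le1/2$,
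$$|G'(u)-G'(v)|\le Ct+C\sum_{\ell}\min\big(t\log^3\ell,\ \ell^{-1/2}\log^{5/2}\ell\big)\le Ct\log^4(1/t).$$
The last step follows by splitting the sum over powers of two at $\ell=t^{-2}$.

In case (T) we have $F=G$, which proves (a). In case (H), $\nu$ has density $G'(\log|x|)/(2|x|)$ on $\mathbb R\setminus\{0\}$. This density is bounded and satisfies (1.1) on $\{|x|\ge x_0\}$. It remains to exclude an atom at zero.

**No atom at zero in case (H).** Let $\zeta_i$ be the eigenvalues of $A(Z')$, with $Z'$ from Lemma 8(i). Then $\det A_\ell$ has the law of $\prod_{i\le\ell/2}(\zeta_i+\xi)$.

Circular averaging gives $\mathbb E\log|\zeta+\xi|\ge\mathbb E\log|\xi|\ge-C\log\ell$ for every $\zeta\in\mathbb C$. Hence $\int\log s\,dF_\ell(s)\ge-C\log\ell$. Together with the second moment bound, this gives
$$\int_0^1\log(1/s)\,dF_\ell(s)\le C\log\ell .$$
So $F_\ell(3\ell^{-K})\le C/(K-1)$ for $\ell\ge4$, with $C$ independent of $K$.

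Now iterate (3.3) over the scales $\ell,2\ell,4\ell,\dots$. The shifts add up to at most $2\ell^{-K}$, so
$$F(0)\le F(\ell^{-K})\le\frac C{K-1}+\frac{CK\log^2\ell}\ell .$$
Let $\ell\to\infty$ and then $K\to\infty$. We get $F(0)=0$, which proves (b). ∎

## 4. Density bounds for full matrices

In this section $b=1$, and we prove Theorem 1(c). Let $u_j^{\mathsf T}$ be the rows of $U_\ell$. Then
$$A_\ell=\sum_{j=1}^\ell Z_ju_ju_j^{\mathsf T},\qquad\sum_ju_ju_j^{\mathsf T}=\mathrm{Id}.$$

**Lemma 9.** Let $S,W$ be Hermitian with $\operatorname{rank}W\le r$, and let $\lambda_i(t)$ be the ordered eigenvalues of $S+tW$. For every interval $I$,
$$\int_{\mathbb R}\sum_i\mathbf 1_I(\lambda_i(t))\,|\lambda_i'(t)|\,dt\le r|I|.$$

*Proof.* The $\lambda_i$ are Lipschitz. By the area formula, the left side equals $\int_I\#\{(i,t):\lambda_i(t)=x\}\,dx$. If $x$ is not an eigenvalue of $S$, the integrand is
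$$\sum_{t\ne0}\dim\ker\big(\mathrm{Id}+t(S-x)^{-1}W\big).$$
This is the total geometric multiplicity of the nonzero eigenvalues of $(S-x)^{-1}W$, so it is at most $r$. ∎

The eigenvalue multiplicities of a linear family of real symmetric matrices are locally constant outside a proper algebraic subset. So first-order perturbation theory applies almost everywhere, with any unit eigenvector.

**Upper bound in case (T).** For a unit eigenvector $v$ with eigenvalue $\lambda_i$, we have $\partial\lambda_i/\partial Z_j=(u_j^{\mathsf T}v)^2$. These derivatives sum to $1$. The density of $Z_j$ is at most $1/\sqrt{4\pi}$. Integrate first over $Z_j$ and use Lemma 9 with $r=1$:
$$\mathbb E\#\{i:\lambda_i\in I\}=\sum_j\mathbb E\sum_i\mathbf 1_I(\lambda_i)\frac{\partial\lambda_i}{\partial Z_j}\le\frac{\ell|I|}{\sqrt{4\pi}} .$$
There are $\ell/2$ eigenvalues, so $F_\ell'\le1/\sqrt\pi$. The bound passes to the limit.

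**Upper bound in case (H).** Since the $u_j$ are real, $A_\ell=A_\ell^{\mathsf T}$. Therefore the real-linear map $Sv=\overline{A_\ell v}$ on $\mathbb C^{\ell/2}\cong\mathbb R^\ell$ is symmetric. Its quadratic form is
$$\operatorname{Re}\,(v^{\mathsf T}A_\ell v)=\operatorname{Re}\sum_jZ_j(u_j^{\mathsf T}v)^2 .\tag{4.1}$$
We have $S^2=A_\ell^*A_\ell$, and $S$ anticommutes with multiplication by $i$. So the $\ell$ eigenvalues $\lambda_i$ of $S$ are the singular values of $A_\ell$ and their negatives.

Let $\nabla_j$ be the gradient with respect to $Z_j\in\mathbb R^2$. If $v$ is a unit eigenvector for $\lambda_i$, then (4.1) gives $|\nabla_j\lambda_i|=|u_j^{\mathsf T}v|^2$. Hence
$$\sum_j|\nabla_j\lambda_i|=1 .\tag{4.2}$$

Moving $Z_j$ in a unit direction $e\in\mathbb R^2$ perturbs $S$ by a matrix of rank at most $2$. The component of $Z_j$ in that direction is a standard normal variable, independent of all the remaining coordinates. By Lemma 9,
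$$\mathbb E\sum_i\mathbf 1_I(\lambda_i)\,|e\cdot\nabla_j\lambda_i|\le\frac{2|I|}{\sqrt{2\pi}} .$$
The average of $|e\cdot w|$ over unit vectors $e$ is $2|w|/\pi$. Average over $e$, sum over $j$ and use (4.2). This gives
$$\frac1\ell\,\mathbb E\#\{i:\lambda_i\in I\}\le\sqrt{\pi/2}\,|I| .$$
Letting $\ell\to\infty$ shows that $\nu$ has density at most $\sqrt{\pi/2}$.

**Lower bound in case (T).** Let $z=x+i\eta$ with $0<\eta\le1$, and put $g_j=u_j^{\mathsf T}(A_\ell-z)^{-1}u_j$. Indices with $u_j=0$ contribute nothing and are omitted. The rank-one resolvent formula gives $g_j=(Z_j-\zeta_j)^{-1}$, where $\operatorname{Im}\zeta_j>0$ and $\zeta_j$ is independent of $Z_j$. Moreover,
$$\sum_jg_j=\operatorname{tr}(A_\ell-z)^{-1},\qquad\sum_j(Z_j-z)g_j=\ell/2 .$$

Let $\varphi$ be the density of $Z_j$. The Cauchy transforms of the Schwartz functions $\varphi(t)$ and $t\varphi(t)$ are $O((1+|\zeta|)^{-1})$ on the upper half-plane. Taking expectations in the second identity gives
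$$\ell/2\le C_1(1+|x|)\sum_j\mathbb E(1+|\zeta_j|)^{-1}.$$
With $R=4C_1(1+|x|)$, it follows that $\sum_j\mathbb P(|\zeta_j|\le R)\ge\ell/R$.

If $|\zeta|\le R$, the Poisson kernel at $\zeta$ has at least half its mass in $[-2R,2R]$. Hence $\operatorname{Im}\mathbb E(Z_j-\zeta)^{-1}\ge\frac\pi2\varphi(2R)$. The first identity now gives
$$\frac1\pi\operatorname{Im}\int\frac{dF_\ell(s)}{s-z}\ge\frac{\varphi(2R)}R\ge ce^{-Cx^2}.$$
Let $\ell\to\infty$ and then $\eta\to0$, using the continuity of the density. This completes the proof of Theorem 1(c). ∎

**A consequence.** For $b=1$ the $F_\ell$ are uniformly Lipschitz, so (3.3) gives (3.4) for all $x$, also in case (H). Sum (3.4) over scales and use the density bounds. For every $b\in[b_0,1]$ we obtain
$$|F_\ell(x+t)-F(x)|\le C\big(|t|+\ell^{-1}\log^2\ell\big)\qquad(x\in\Omega,\ t\in\mathbb R).\tag{4.3}$$
When $\Omega\ne\mathbb R$, we use the bounds with $x_0/2$ in place of $x_0$, and the case $|t|>x_0/2$ is trivial.

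## 5. Proof of Theorem 2

We use two published results.

**Zaitsev's coupling** ([Z], in the form [BM, (1.1)]). Let $S$ be a sum of independent centered random vectors in $\mathbb R^q$, each of norm at most $B$. For every $t>0$, one can couple $S$ with a centered Gaussian vector $S'$ of the same covariance so that
$$\mathbb P(|S-S'|>t)\le C_qe^{-c_qt/B}.$$

**Talagrand's inequality** ([T, Theorem 2.1.13]). Let $f$ be a convex $1$-Lipschitz function of independent complex random variables bounded by $B$. Then
$$\mathbb P(|f-\mathbb Ef|\ge tB)\le Ce^{-ct^2}.$$

Take $\varepsilon$ small and $N$ large. We prove the theorem with $3\varepsilon$ in place of $\varepsilon$.

First truncate each $a_k$ at modulus $N^\varepsilon$, then center it and normalize its variance. By the moment assumptions, this changes $X_N$ by at most $1/N$ in norm, outside an event of probability $O(N^{-D})$ for every $D$. The limiting density is bounded on a neighbourhood of $\Omega$, so the change does not affect the conclusions. We may thus assume $|a_k|\le2N^\varepsilon$. In particular, $\|X_N\|\le\|d\|_\infty<N$.

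Choose a power of two $\ell$ with $N^{1/3}\le\ell<2N^{1/3}$, and put $Y^\phi_j=d(\phi+\pi j/N)$ for $1\le j\le\ell$.

**Lemma 10.** There is a deterministic function $\omega\geq1$ with $\int_0^{2\pi}\omega^2\le C$ such that, for each $\phi$, the vectors $Y^\phi$ and $(Z_1,\dots,Z_\ell)$ can be coupled with
$$\mathbb P\Big(\max_{j\le\ell}|Y_j^\phi-Z_j|>N^{-1/3+3\varepsilon}\omega(\phi)\Big)\le1/N .$$

*Proof.* Let $W$ be standard circularly symmetric complex white noise on $\mathbb R$. We may realize $Z_j$ as
$$\frac2{\sqrt N}\operatorname{Re}\int_0^{bN}e^{-i\pi js/N}dW(s)\ \text{ in case (T)},\qquad\frac1{\sqrt N}\int_{-bN}^{bN}e^{-i\pi js/N}dW(s)\ \text{ in case (H)}.$$

Put $L_0=\lfloor N^{1-\varepsilon}/\ell\rfloor$, $R=\lceil3/\varepsilon\rceil$ and $p=4/\varepsilon$. Split $\{1,\dots,n\}$ in case (T), or $\{-n,\dots,n\}$ in case (H), into $O(N/L_0)$ intervals $\Lambda=\{k_0+1,\dots,k_0+L\}$ with $L_0\le L\le2L_0$. Define $S_\Lambda,W_\Lambda\in\mathbb C^R$ by
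$$S_{\Lambda,r}=\sum_{k\in\Lambda}a_ke^{-ik\phi}\Big(\frac{k-k_0}L\Big)^r,\qquad W_{\Lambda,r}=\int_{k_0}^{k_0+L}\Big(\frac{s-k_0}L\Big)^rdW(s)\qquad(0\le r<R).$$

*Covariances.* As a vector in $\mathbb R^{2R}$, $W_\Lambda$ has covariance $L\Sigma_R$, where $\Sigma_R$ is positive definite and depends only on $R$. Comparing a Riemann sum with its integral gives
$$\mathbb ES_{\Lambda,r}\overline{S_{\Lambda,r'}}=\mathbb EW_{\Lambda,r}\overline{W_{\Lambda,r'}}+O(1).$$
Define
$$\omega_\Lambda(\phi)^2=1+L^{-1}\sum_{r,r'}|\mathbb ES_{\Lambda,r}S_{\Lambda,r'}|^2 .$$
Then the real covariance of $S_\Lambda$ is $L\Sigma_R+O(\sqrt L\,\omega_\Lambda)$.

Each $\mathbb ES_{\Lambda,r}S_{\Lambda,r'}$ is a trigonometric polynomial in $\phi$ with $L$ coefficients of modulus at most $1$. By Parseval's identity, $\int_0^{2\pi}\omega_\Lambda^2\le C$. Let $\omega^2$ be the average of the $\omega_\Lambda^2$.

*Coupling one interval.* For matrices $Q\geq0$ and $Q'>0$ we have
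$$\|Q^{1/2}-Q'^{1/2}\|\le\|Q-Q'\|/\sqrt{\lambda_{\min}(Q')},$$
as one sees by testing $Q-Q'$ on the eigenvectors of $Q^{1/2}-Q'^{1/2}$. So a Gaussian vector with the covariance of $S_\Lambda$ can be coupled with $W_\Lambda$ with $L^p$ error at most $C\omega_\Lambda$.

Apply Zaitsev's coupling to $S_\Lambda$ with $B=CN^\varepsilon$ and $t=N^{2\varepsilon}$. The exceptional probability is at most $Ce^{-cN^\varepsilon}$, while the $L^{2p}$ norms of both vectors are polynomial in $N$. Gluing the two couplings gives
$$\|S_\Lambda-W_\Lambda\|_{L^p}\le CN^{2\varepsilon}\omega_\Lambda .$$
Take these couplings independently over $\Lambda$, and extend them to a coupling of $Y^\phi$ and $Z$ by conditional distributions.

*Summation.* On $[k_0,k_0+L]$, expand $e^{-i\pi js/N}$ in powers of $(s-k_0)/L$ up to degree $R-1$. Since $jL/N\le2N^{-\varepsilon}$, the coefficients $c_{\Lambda,j,r}$ are bounded and the error is $O(N^{-3})$. Up to a remainder, $Y_j^\phi-Z_j$ therefore equals
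$$N^{-1/2}\sum_\Lambda\sum_{r<R}c_{\Lambda,j,r}(S_{\Lambda,r}-W_{\Lambda,r})$$
in case (H), and twice its real part in case (T).

The remainder has $L^p$ norm $O(N^{-1/2+\varepsilon})$. It consists of the Taylor errors, white noise integrals over a set of bounded length, and the term $a_0/\sqrt N$ in case (T).

The summands for different $\Lambda$ are independent and centered. The Marcinkiewicz–Zygmund inequality gives
$$\|Y_j^\phi-Z_j\|_{L^p}\le CN^{2\varepsilon-1/2}\Big(\sum_\Lambda\omega_\Lambda^2\Big)^{1/2}\le CN^{2\varepsilon}L_0^{-1/2}\omega\le CN^{-1/3+5\varepsilon/2}\omega .$$
By Markov's inequality and a union bound, the probability in the lemma is at most $C\ell N^{-\varepsilon p/2}\le1/N$. ∎

### The mean

Apply Proposition 6 to (2.1) with $\delta=N^{-2}$. Use $\lfloor2N/\ell\rfloor$ blocks of length $\ell$ and at most one shorter block, which contributes at most $\ell$ spectral values. Each full block is $Y^{\phi'}$ for a translate $\phi'$ of $\phi$.

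Take expectations and average over $\phi\in[0,2\pi]$, noting that $T_N$ does not depend on $\phi$. Lemma 10 and the bound $\|A(y)-A(y')\|\le\|y-y'\|_\infty$ give
$$\frac1N\mathbb E\,\mathcal N(T_N,x)\le\int_0^{2\pi}F_\ell\big(x+2N^{-1/3+3\varepsilon}\omega(\phi)\big)\frac{d\phi}{2\pi}+C\Big(\frac{\log^2N}\ell+\frac\ell N\Big),$$
together with the corresponding lower bound. By (4.3),
$$\sup_{x\in\Omega}\Big|\frac1N\mathbb E\,\mathcal N(T_N,x)-F(x)\Big|\le CN^{-1/3+3\varepsilon}.$$
In case (T) this is the first assertion. In case (H), symmetrize and apply Lemma 7 with $\delta=N^{-2}$.

### Concentration

We follow the approach of [GZ]. Put
$$\Psi(x)=\frac1N\operatorname{tr}(x-X_N)_+=\int_{-\infty}^x\Phi_N(s)\,ds .$$
This is a convex function of the independent entries. By the Hoffman–Wielandt inequality, its Lipschitz constant is at most $CN^{-1/2}$.

Let $h=N^{-1/4}$. By Talagrand's inequality, with probability $1-O(N^{-D})$,
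$$|\Psi(x)-\mathbb E\Psi(x)|\le N^{-1/2+2\varepsilon}\quad\text{for all }x\in h\mathbb Z\cap[-2N,2N].$$
Monotonicity gives $\Psi(x)-\Psi(x-h)\le h\Phi_N(x)\le\Psi(x+h)-\Psi(x)$. Since the spectrum lies in $(-N,N)$, on this event all $x\in\mathbb R$ satisfy
$$\mathbb E\Phi_N(x-2h)-2N^{-1/4+2\varepsilon}\le\Phi_N(x)\le\mathbb E\Phi_N(x+2h)+2N^{-1/4+2\varepsilon}.$$
The second assertion follows from the first and the density bounds, used with $x_0/2$ when $\Omega\neq\mathbb R$. The almost sure statement follows by the Borel–Cantelli lemma.

Since $x_0$ is arbitrary, $\mu_N$ converges weakly to $\nu$ when $b$ is fixed. Hence $\nu=\nu_b$, and Theorems 1 and 2 are proved. ∎

## 6. Proof of Theorem 3

### Reduction to independent samples

Use the symmetric grid, and let $g$ be an independent standard real Gaussian. Put $y_j=d(\theta_j)+N^{-1/2}g\,\psi(\theta_j)$, where

* $\psi(\theta)=\sin N\theta$ for complex Hermitian Toeplitz matrices,
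* $\psi(\theta)=e^{-iN\theta}$ for Hankel matrices,
* $\psi(\theta)=1$ for real symmetric Toeplitz matrices.

For integers $|s|<2N$ we have $\sum_{|k|<N}e^{i\pi ks/N}=2N\mathbf 1_{s=0}-(-1)^s$. Apply this with $s=j-j'$ and $s=j+j'-2N-1$, which have opposite parity. When $j,j'$ lie in the same half of $\{1,\dots,2N\}$, it gives $\mathbb Ey_j\overline{y_{j'}}=2\delta_{jj'}$ in all three cases, and also $\mathbb Ey_jy_{j'}=0$ in the Hankel case. So each half of $y$ has the law of $(Z_1,\dots,Z_N)$ with $b=1$.

Let $T'=V^*\operatorname{diag}(y)V$. It equals $T_N$ in the first two cases, and $T_N+N^{-1/2}g\,\mathrm{Id}$ in the third.

### A fixed interval

Fix $I=(x,x']$, put $v=\min(|I|,1)$, and let $K$ be a large constant. Constants below may depend on $K$.

Using the binary expansion of $N$, split each half into $O(\log N)$ *top blocks* whose lengths are powers of two. Discard the top blocks of length one; they affect the counts by at most $2$. Bisect the other blocks repeatedly, down to length two.

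For each resulting block $B$, let $n_B$ be the number of spectral values of $A(y|_B)$ in $I$. If $B$ has children $B',B''$, put $\Delta_B=n_B-n_{B'}-n_{B''}$. If $|B|=2$, put $\Delta_B=n_B$. Then
$$\sum_{B\text{ top}}n_B=\sum_{\text{all }B}\Delta_B .$$

By the upper bounds of Section 4, the following event has probability at least $1-CN^{2-K}$: we have $\|y\|_\infty<N$, and no $A(y|_B)$ has a spectral value within $N^{-K}$ of $x$ or $x'$. On this event, Proposition 6 with $\delta=N^{-K-1}$ gives
$$|\Delta_B|\le L:=C\log^2N\ \text{ for all }B,\qquad\Big|\mathcal N(T',x')-\mathcal N(T',x)-\sum_{B\text{ top}}n_B\Big|\le C\log^3N .\tag{6.1}$$

Put $\Delta_B'=\Delta_B\mathbf 1_{|\Delta_B|\le L}$. This truncation changes the expectation of $\sum_B\Delta_B$ by $O(N^{4-K})$. Section 4 gives $\mathbb En_B\le C|B|v$, and hence
$$\mathbb E(\Delta_B')^2\le L\,\mathbb E|\Delta_B|\le CL|B|v .$$

For blocks of one length within one half, the variables $\Delta_B'$ are independent. They are bounded by $L$ and have total variance at most $CLNv$. By Bernstein's concentration inequality, with probability at least $1-N^{-K}$ their sum is within
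$$C\big(\sqrt{LNv\log N}+L\log N\big)$$
of its mean. There are $O(\log N)$ such sums.

Finally, (4.3) gives
$$\sum_{B\text{ top}}\mathbb En_B=N\big(F(x')-F(x)\big)+O(\log^3N).$$
Combining these estimates with (6.1), we obtain, with probability at least $1-CN^{2-K}$,
$$\big|\mathcal N(T',x')-\mathcal N(T',x)-N(F(x')-F(x))\big|\le C\log^4N\,(1+\sqrt{Nv}).\tag{6.2}$$

### All intervals

Take $K=D+10$ and a union bound over endpoints in $N^{-1}\mathbb Z\cap[-N,N]$. The function $F$ is Lipschitz and has second moment at most $4$, and $\|T'\|<N$ on our event. By monotonicity, (6.2) extends to all intervals simultaneously. This proves (1.2) for complex Hermitian Toeplitz matrices.

For Hankel matrices, (6.2) gives (1.2) for the symmetrized singular values. In particular, $\Phi_N^{\rm s}$ increases by at most $CN^{-1}\log^4N$ over any interval of length $2/N$. Lemma 7 with $\delta=N^{-2}$ then gives $\|\Phi_N-\Phi_N^{\rm s}\|_\infty\le CN^{-1}\log^4N$, and (1.2) follows.

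For real symmetric Toeplitz matrices, we must remove the shift $t=g/\sqrt N$. With probability $1-O(N^{-D})$ we have $|t|\le N^{-1/2}\log N$. Theorem 1(a) then gives
$$N|\nu_1(I+t)-\nu_1(I)|\le C\sqrt N\log N\,\min(1,|I|\log^4N)\le C\sqrt{Nv}\,\log^3N .$$
This proves (1.2) in the last case.

### Optimality

Every fixed distribution function $G$ satisfies $\sup_u(G(u+t)-G(u))\ge c\min(t,1)$ for $t>0$. To see this, cover a bounded interval of mass at least $1/2$ by intervals of length $t$. We may assume that $\kappa$ is small.

In case (T), condition on all entries except $a_0$. Changing $a_0$ translates the spectrum by $N^{-1/2}$ times the change. So any two values of $a_0$ for which $\|\Phi_N-\Phi\|_\infty\le\kappa N^{-1/2}$ differ by at most $C\kappa$. The conditional probability of this event is therefore at most $C\kappa$.

In case (H), condition on the direction of the vector $a=(a_k)_{|k|<N}$. Changing $\log|a|$ translates the logarithms of all singular values by the same amount. The same argument, with $G(u)=F(e^u)$, confines $\log|a|$ to an interval of length $C\kappa N^{-1/2}$. Since $|a|^2$ is chi-square with $2N-1$ degrees of freedom, Stirling's formula bounds the density of $\log|a|$ by $C\sqrt N$. The probability is again at most $C\kappa$. ∎
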